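\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uP}{\overline{\mathbb P}}
\newcommand{\lP}{\underline{\mathbb P}}

\title[Percolation and extremal length]{Percolation interfaces on a Riemann surface and extremal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the probability that the essential interfaces of critical site percolation on a compact Riemann surface with marked points form a prescribed system of curves $\Gamma$. We prove that, in the limit of small mesh, this probability decays like $\exp(-c\Ext(\Gamma))$ on the logarithmic scale, where $\Ext$ is extremal length and $c=\pi/6$. This holds in every genus and along every sequence of systems that can occur. It follows that the homology of the interfaces has a Gaussian tail governed by the period matrix, and that the law of $\Gamma$ determines the conformal structure.
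\end{abstract}

\maketitle

\section{Introduction}

This paper is about the way in which the interfaces of critical percolation wind around the handles and marked points of a Riemann surface. We color the tiles of a fine, locally hexagonal tiling black or white by fair coin tosses. The {\em interfaces} are the simple loops that separate the two colors. The question is accessible for this model because it combines two properties:

(1) {\em conformal invariance:} as the mesh tends to zero, the probability that a quadrilateral is crossed in a given way converges to a function of its modulus, \cite{smirnov}, \cite{CN};

(2) {\em restriction:} if we condition on some given arcs being parts of interfaces, then the tiles not adjacent to these arcs are still colored by fair coin tosses.

Let $X$ be a compact Riemann surface and $P\subset X$ a finite set of marked points. A simple loop in $X\backslash P$ is {\em essential} if it does not bound a disk containing at most one marked point. A {\em lamination} is an isotopy class in $X\backslash P$ of finite families of disjoint essential loops. We write it as $\Gamma=\sum m_j\gamma_j$, with distinct classes $\gamma_j$ and multiplicities $m_j$. The essential interfaces at mesh $\delta$ form a random lamination $\Gamma_\delta$. It is always {\em even}, meaning that the components of its complement can be colored so that each loop has one black and one white side.

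We now ask how likely a given $\Gamma$ is. The study of the topology of percolation on Riemann surfaces was proposed by Langlands, Pouliot, and Saint-Aubin, \cite{LPS}. For the torus, Pinson derived a formula by the Coulomb gas method, \cite{pinson}, building on \cite{DSZ}. On a torus all essential interfaces are parallel. In higher genus, or on a sphere with five or more marked points, laminations are far more varied, and we know of no formula for their probabilities or for the rate at which these decay. Our aim is to find that rate.

For a conformal metric $\rho$ on $X$, let $L_\rho(\gamma)$ be the infimum of the lengths of the loops in the class $\gamma$. The {\em extremal length} of $\Gamma$ is
\begin{equation}\label{E:ext}
\Ext(\Gamma)=\sup_\rho\frac{\left(\sum_j m_jL_\rho(\gamma_j)\right)^2}{\operatorname{Area}(\rho)}.
\end{equation}
It tends to infinity as $\Gamma$ leaves every finite set. We show in Theorem \ref{T:main} that, for even $\Gamma$,
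\begin{equation}\label{E:main}
\log\mathbb P\{\Gamma_\delta=\Gamma\}\sim-\frac{\pi}{6}\Ext(\Gamma),
\end{equation}
when first $\delta\to0$ and then $\Ext(\Gamma)\to\infty$. Two consequences are drawn in the last section. The probability that some set of interfaces has total homology class $h$ decays like $\exp(-\frac{2\pi}{3}\|h\|^2)$, where $\|h\|$ is the Hodge norm, see Corollary \ref{C:homology}. Also, the law of $\Gamma_\delta$ for small $\delta$ determines $(X,P)$ as a point of Teichm\"uller space, see Corollary \ref{C:teich}.

Equation \eqref{E:main} can be checked against Pinson's formula. On the torus $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, a cluster winding in the primitive direction $a+b\tau$ has two essential boundary loops, so that $\Ext(\Gamma)=4|a+b\tau|^2/\Im\tau$. The leading term of the formula, see \cite{arguin}, is indeed a multiple of $\exp(-\frac{2\pi}{3}|a+b\tau|^2/\Im\tau)$.

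Our starting point is an idea from Bauer's study of $\text{SLE}_{8/3}$ in an annulus, \cite{bauer}. There one conditions on a piece of the curve, and uses restriction and conformal invariance to express the remaining probability through the moduli of the random domain that is left. When the domain is thin, Bauer finds that this probability decays like $\exp(-\frac{5\pi}{8}\ell)$, where $\ell$ is the extremal length of the passage and $5/8$ is a half-plane exponent. A closely related estimate is due to Werner, \cite{werner}, and the use of extremal lengths of random channels goes back at least to Lawler and Werner, \cite{LW}.

Our surface is fixed and has no thin passages, but a complicated lamination creates them. It is not enough to give each curve a passage of its own, as this yields $\pi/3$ in place of $\pi/6$. We therefore work with bundles of $k$ parallel curves, whose half-plane exponent is $k(k+1)/6$, and let $k\to\infty$ at the end. For the upper bound we condition on a sparse set of interface arcs, which serve as the walls of the passages. For the lower bound we lay out the passages along the trajectories of a quadratic differential.

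Aizenman proved that the probability of $n$ spanning clusters in a rectangle lies between two Gaussian functions of $n$, \cite{aizenman}, and Cardy predicted the constant, \cite{cardy}. The upper half of that prediction is our Lemma \ref{L:rectangle}. Exact formulas for crossings of an annulus by one or two arms were proved by Sun, Xu, and Zhuang, \cite{SXZ}. Random laminations of a punctured domain have been studied for the double-dimer model and $\text{CLE}_4$ in \cite{kenyon}, \cite{dubedat}, and \cite{BC}, and Bai and Wan proved superexponential decay of their probabilities for the simple conformal loop ensembles, \cite{BW}. To our knowledge, \eqref{E:main} is the first sharp rate for general laminations in any of these models. We do not obtain an exact formula, nor a quantitative error term.

Section \ref{S:setup} describes the model and the known results we use. In Section \ref{S:annulus} we bound the number of crossings of an annulus. In Section \ref{S:bundles} we construct a given lamination at the right cost. The two estimates are combined in Section \ref{S:asymp}, and Section \ref{S:cor} contains the applications.

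\section{Percolation on a surface}\label{S:setup}

Throughout, $X$ is connected, of genus $g$, and $3g-3+|P|\ge1$. This includes the torus, where marking one point does not change the set of laminations.

Fix a finite set $S\supset P$, $S\neq\emptyset$, and a flat conformal metric on $X\backslash S$. We assume that near each point of $S$ the metric is $|w|^{a-1}|dw|$, for a local coordinate $w$ and a real $a\neq0$. A {\em lattice chart} is an orientation-preserving isometry from an open subset of $X\backslash S$ onto an open subset of $\mathbb C$.

For $\delta$ in a sequence tending to zero, we are given a tiling of $X$ by finitely many closed topological disks. Three tiles meet at each vertex, the marked points are interior to tiles, and the diameters of the tiles in a fixed smooth metric tend to zero. On each compact subset of a lattice chart, the tiling agrees for small $\delta$ with a translate of $\delta$ times a fixed regular hexagonal tiling. Nothing more is assumed near $S$.

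\begin{remark}
Every $(X,P)$ has such tilings. Take a nonconstant holomorphic map $f$ from $X$ to the surface of a regular tetrahedron, which is conformally a sphere. Subdivide the faces into small equilateral triangles, and insert $f(P)$ and the critical values of $f$ as additional vertices. Pull this triangulation back by $f$ and take its dual. The ordinary hexagonal tiling of the plane is also included, after a modification near $\infty$, where $a=-1$.
\end{remark}

Under $\mathbb P$ the tiles are independently black or white with probability $1/2$. We write
\[
\uP=\limsup_{\delta\to0}\mathbb P,\qquad\lP=\liminf_{\delta\to0}\mathbb P.
\]
Our results hold for both, so we do not need to construct a scaling limit on $X$.

A {\em quad} $Q$ is a closed Jordan domain with piecewise analytic boundary and two disjoint boundary arcs, its {\em ends}. We denote by $\ell(Q)$ the extremal distance between the ends. Thus $[0,\ell]\times[0,1]$, with vertical ends, has extremal distance $\ell$. A {\em crossing} is a simple path from one end to the other through the interior of $Q$. A path is {\em black} if it lies in the interior of the union of the black tiles, and similarly for white.

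Let $\mathcal A_k(Q)$ be the event that $Q$ has $k$ disjoint monochromatic crossings whose colors alternate. We also need a version in which the crossings land at prescribed places. For $L\ge k$ and $1\le j\le k$, set
\begin{equation}\label{E:comb}
\begin{gathered}
B=[-1,L+1]\times[\tfrac12,k+\tfrac12],\qquad R=[0,L]\times[\tfrac34,k+\tfrac14],\\
F_j=[-1,L+1]\times[j-\tfrac14,j+\tfrac14].
\end{gathered}
\end{equation}
Assign alternating colors to $1,\dots,k$, and regard $R\cup F_j$ as a quad whose ends are the vertical sides of $F_j$. Let $\mathcal B_{k,L}$ be the event that, for each $j$, this quad has a crossing of the color of $j$.

The following known facts concern the regular hexagonal tiling of the plane.

\begin{proposition}\label{P:known}
(i) For each quad $Q$, $\mathbb P(\mathcal A_k(Q))$ converges as $\delta\to0$ to a number $a_k(\ell(Q))>0$, and
\begin{equation}\label{E:exponent}
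\lim_{\ell\to\infty}\frac{\log a_k(\ell)}{\ell}=-\frac{\pi k(k+1)}{6}.
\end{equation}

(ii) Let $\phi$ be conformal in a neighborhood of $B$. The probability of $\mathcal B_{k,L}$ for the coloring pulled back by $\phi$ converges to a number $b_k(L)$ which does not depend on $\phi$. There is $c_k>0$ such that $b_k(L)\ge c_k\,a_k(L/(k-\frac12))$ for all $L\ge k$.

(iii) There are $c_*,C_*>0$ such that, if $C_*\delta\le r_1\le r_2/2$ and $n\ge1$, an annulus with radii $r_1,r_2$ is crossed by $n$ disjoint interface arcs with probability at most $(r_1/r_2)^{c_*n}$.
\end{proposition}

The existence and conformal invariance of the limits come from \cite{smirnov} and \cite{CN}, see also \cite{SW} and \cite[Section 2.3]{GPS}. The exponential map turns a rectangle into a half-annulus. In that geometry, \eqref{E:exponent} is the value of the half-plane arm exponent, \cite{SW}, and the inequality in (ii) is Kesten's theorem on separating and extending arms, \cite{kesten}, in its half-plane form, \cite[Section 4]{nolin}. Part (iii) is the standard consequence of the Russo-Seymour-Welsh and van den Berg-Kesten inequalities, see \cite{AB}.

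We next recall three facts about extremal length, see \cite{strebel}, \cite{HM}, \cite{kerckhoff}, and \cite{GM}. Here $i(\cdot,\cdot)$ is the geometric intersection number, and $(0,M)\times\mathbb R/\mathbb Z$ has modulus $M$.

\begin{proposition}\label{P:strebel}
(i) For each nonempty lamination $\Gamma=\sum m_j\gamma_j$ there is a quadratic differential $q_\Gamma$, holomorphic except for at most simple poles on $P$, with the following property. After removal of finitely many closed horizontal arcs, which contain $P$ and the zeros, $X$ falls into flat cylinders with horizontal core curves $\gamma_j$ and heights $m_j$. The area of $q_\Gamma$ is $\Ext(\Gamma)$.

(ii) For an essential loop $\beta$, $1/\Ext(\beta)$ is the largest modulus of an annulus in $X\backslash P$ with core $\beta$.

(iii) $\Ext$ extends to a positive continuous function, homogeneous of degree two, on the space of nonzero measured foliations $F$, and
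\[
\Ext(F)=\sup_\beta\frac{i(F,\beta)^2}{\Ext(\beta)},
\]
where $\beta$ runs through the essential loops.
\end{proposition}

\begin{lemma}\label{L:finite}
For each $\eps>0$ there are finitely many essential loops $\beta_j$ such that every lamination $\Gamma$ satisfies
\[
\max_j\frac{i(\Gamma,\beta_j)^2}{\Ext(\beta_j)}\ge(1-\eps)\Ext(\Gamma).
\]
\end{lemma}

\begin{proof}
The sets $\{F:i(F,\beta)^2>(1-\eps)\Ext(F)\Ext(\beta)\}$ are open cones. They cover the space of projective measured foliations, which is compact.
\end{proof}

\section{Interfaces crossing an annulus}\label{S:annulus}

Equation \eqref{E:exponent} concerns a fixed number of crossings of a long quad. We need to control many crossings of a fixed quad. Restriction converts the second problem into the first.

\begin{lemma}\label{L:rectangle}
Let $Q\subset\mathbb C$ be the image of $[0,\ell]\times[0,1]$ under a map conformal in a neighborhood of this rectangle. Let $N$ be the largest number of disjoint interface arcs in $Q$ which join its ends. For each $\eps>0$ there is $C$ such that, for all $n$,
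\[
\uP\{N\ge n\}\le C\exp\left(-(1-\eps)\frac{\pi}{6}\,\ell n^2\right).
\]
\end{lemma}

\begin{proof}
We may make the rectangle slightly shorter and wider. It is then enough to count interface arcs that are crossings. As $\delta$ takes countably many values, we may also assume that $\partial Q$ avoids all vertices and is transversal to all edges. Call the interface arcs that are crossings {\em strands}, and number them $s_1,\dots,s_N$ from bottom to top. Distances will be measured in the rectangle.

On the left end, the color changes between two consecutive strands are paired by arcs that return to that end. Hence the two strands face each other with the same color. There is thus a monochromatic crossing between any two consecutive strands, and these colors alternate.

Cover the vertical midline by finitely many small disks. Proposition \ref{P:known}(iii) then shows that $N$ has an exponential tail, uniformly for small $\delta$. Since $\binom Nj\le\theta^{-j}(1+\theta)^N$ for $\theta>0$, there is $C_1$ with
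\begin{equation}\label{E:binomial}
\mathbb E\binom Nj\le C_1^{\,j},\qquad j\ge1.
\end{equation}
Fix an integer $b\ge3/c_*$. For $\eta>0$, let $G_\eta$ be the event that no closed disk of radius $\eta$ meets more than $b$ strands. A union bound over $O(\eta^{-2})$ annuli gives
\begin{equation}\label{E:G}
\uP(G_\eta^c)=O(\eta).
\end{equation}
A segment from $s_i$ to $s_{i+b}$ meets $b+1$ strands. So on $G_\eta$ these two strands are more than $\eta$ apart.

Fix $k$, put $p=k+3b$ and $m=\lfloor n/p\rfloor-1$, and suppose that $m\ge1$. A {\em skeleton} $\Sigma$ is a deterministic family of disjoint crossings of $Q$ along edges of the tiling,
\[
u_0,v_0,u_1,v_1,\dots,u_m,v_m,
\]
listed from bottom to top, such that $u_i$ and $v_i$ are more than $\eta$ apart for each $i$. Let $I(\Sigma)$ be the event that all of them are strands. It depends only on the tiles adjacent to $\Sigma$.

Fix a grid in the rectangle with cells of diameter less than $\eta/4$. For each skeleton and each $i$, choose a crossing along this grid which lies strictly between $u_i$ and $v_i$. One is contained in the boundary of the union of the cells that meet $u_i$. These $m+1$ walls bound quads $Q_0,\dots,Q_{m-1}$ with disjoint interiors, whose ends lie on the ends of $Q$. By the parallel rule for extremal distance, \cite{ahlfors}, we have $\sum_i1/\ell(Q_i)\le1/\ell$. The Cauchy-Schwarz inequality gives
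\begin{equation}\label{E:grotzsch}
\sum_{i=0}^{m-1}\ell(Q_i)\ge m^2\ell.
\end{equation}

Let $H_i(\Sigma)$ be the event that there are $k$ alternating crossings of $Q$ which lie between $v_i$ and $u_{i+1}$, at distance at least $\eta$ from both. Then $H_i(\Sigma)\subset\mathcal A_k(Q_i)$. For fixed $\eta$ the quads $Q_i$ come from a finite family that does not depend on $\delta$. By Proposition \ref{P:known}(i) there is therefore a constant $C_k$, depending only on $k$, such that for all small $\delta$ and all $\Sigma$,
\begin{equation}\label{E:channel}
\mathbb P(H_i(\Sigma))\le2a_k(\ell(Q_i))\le C_k\exp\left(-\frac{\pi}{6}k^2\ell(Q_i)\right).
\end{equation}
Moreover, for small $\delta$ the events $I(\Sigma),H_0(\Sigma),\dots,H_{m-1}(\Sigma)$ depend on disjoint sets of tiles.

On $G_\eta\cap\{N\ge n\}$, take $u_i=s_{ip+1}$ and $v_i=s_{ip+b+1}$. This is a skeleton. The $k$ gaps between $s_{ip+2b+1},\dots,s_{ip+2b+k+1}$ contain the crossings required for $H_i(\Sigma)$. Thus
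\begin{align*}
\mathbb P(G_\eta\cap\{N\ge n\})&\le\sum_\Sigma\mathbb P(I(\Sigma))\prod_i\mathbb P(H_i(\Sigma))\\
&\le\mathbb E\binom{N}{2m+2}\,C_k^{\,m}\exp\left(-\frac{\pi}{6}k^2m^2\ell\right),
\end{align*}
by \eqref{E:grotzsch} and \eqref{E:channel}. Insert \eqref{E:binomial}, let $\delta\to0$, and then let $\eta\to0$ using \eqref{E:G}. We obtain
\[
\limsup_{n\to\infty}\frac{\log\uP\{N\ge n\}}{n^2}\le-\frac{\pi}{6}\left(\frac{k}{k+3b}\right)^2\ell.
\]
As $k$ is arbitrary, the lemma follows.
\end{proof}

An annulus in $X$ need not lie in a lattice chart, so we cut it into small rectangles.

\begin{proposition}\label{P:annulus}
Let $A\subset X$ be conformally identified with $(0,M)\times\mathbb R/\mathbb Z$, where $M<\infty$. Let $\mathcal C_n(A)$ be the event that every closed subannulus $I\times\mathbb R/\mathbb Z$ is crossed by $n$ disjoint interface arcs. For each $\eps>0$ there is $C$ such that, for all $n$,
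\[
\uP(\mathcal C_n(A))\le C\exp\left(-(1-\eps)\frac{\pi}{6}Mn^2\right).
\]
\end{proposition}

\begin{proof}
Let $\eps<1/3$. Choose a finite union $T\subset(0,M)$ of closed intervals, of total length at least $(1-\eps)M$, such that $T\times\mathbb R/\mathbb Z$ avoids $S$. Choose integers $J\ge1/\eps$ and $K\ge2$ such that every subset of $T\times\mathbb R/\mathbb Z$ of diameter at most $2/K$ lies in a lattice chart. Put $u=1/(JK)$. Finally, take $s>0$ so small that $s^2\le\eps^2u^3$ and that $T$ contains disjoint closed intervals of length $s$ with total length at least $(1-2\eps)M$.

Let $I$ be one of these intervals. Divide $I\times\mathbb R/\mathbb Z$ into the $JK$ cells $I\times[ju,(j+1)u]$, and suppose that it is crossed by $n$ disjoint interface arcs. Call an arc {\em long} if it traverses some cell in the circular direction. An arc that is not long meets at most two cells.

If at least $\eps n$ arcs are long, then some cell is traversed at least $\eps un$ times in a direction of extremal distance $u/s$. Since $(u/s)(\eps u)^2\ge s$, Lemma \ref{L:rectangle} bounds the upper probability of this by $C\exp(-(1-\eps)\frac\pi6sn^2)$.

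Otherwise, choose a residue class modulo $J$ whose cells meet at most $2n/J$ of the arcs that are not long. The other cells form $K$ disjoint rectangles, each of extremal distance at least $sK$. Together they are crossed at least $(1-3\eps)n$ times, and for small $\delta$ their colorings are independent. We apply Lemma \ref{L:rectangle} to each, and sum over the residue class and the numbers $n_1,\dots,n_K\le n$ of crossings. Since $K\sum n_i^2\ge(\sum n_i)^2$, the two cases together have upper probability at most
\[
C(n+1)^K\exp\left(-(1-\eps)(1-3\eps)^2\frac{\pi}{6}sn^2\right).
\]
Different intervals $I$ give independent events for small $\delta$. Multiplying the bounds proves the proposition, as $\eps$ is arbitrary.
\end{proof}

\section{Conditional probabilities and bundles of paths}\label{S:bundles}

For the lower bound we must create the loops of $\Gamma$ and exclude all other essential loops. By restriction, the second task costs only a constant factor.

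A {\em model} $\Lambda$ of a nonempty even lamination $\Gamma$ is a family of disjoint loops along edges of the tiling which represents $\Gamma$, together with a coloring of the complementary components that changes across each loop. Let $I(\Lambda)$ be the event that each tile adjacent to $\Lambda$ has the color of its component. Let $\mathcal I(\Gamma)$ be the union of these events over all models of $\Gamma$.

\begin{lemma}\label{L:exact}
There is $c_0>0$ such that, for all small $\delta$ and all nonempty even $\Gamma$,
\[
\mathbb P\{\Gamma_\delta=\Gamma\}\ge c_0^2\,\mathbb P(\mathcal I(\Gamma)).
\]
\end{lemma}

\begin{proof}
Take smooth representatives in $X\backslash S$ of the loops $\beta_j$ from Lemma \ref{L:finite}, with $\eps=1/2$, and cover them by chains of small quads. By Proposition \ref{P:known}(i) and Harris' inequality, with probability at least some $c_0>0$ each $\beta_j$ is homotopic in $X\backslash P$ to a closed black path. Every essential loop meets one of these paths. So with probability at least $c_0$ the union of the white tiles contains no essential loop. The same bound holds for the white tiles in any given set of tiles, and with the colors exchanged.

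Given $\Lambda$, call a tile {\em free} if it is not adjacent to $\Lambda$. Let $J(\Lambda)$ be the event that there is no essential loop in the union of the free white tiles of the black components, nor in the union of the free black tiles of the white components. Then $J(\Lambda)$ is independent of $I(\Lambda)$ and has probability at least $c_0^2$.

On $I(\Lambda)$, the white tiles along any other interface in a black component are free, and likewise with the colors exchanged. So on $I(\Lambda)\cap J(\Lambda)$ the essential interfaces are exactly the loops of $\Lambda$. In particular, these events are disjoint for different models. Summing over $\Lambda$ gives the lemma.
\end{proof}

\begin{proposition}\label{P:lower}
If $\Gamma^n$ are even laminations with $E_n=\Ext(\Gamma^n)\to\infty$, then
\[
\liminf_{n\to\infty}\frac{\log\lP(\mathcal I(\Gamma^n))}{E_n}\ge-\frac{\pi}{6}.
\]
\end{proposition}

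\begin{proof}
Let $q_n=q_{\Gamma^n}$. These differentials lie in a finite-dimensional space. Passing to a subsequence, we may assume that $q_n/E_n$ converges to a differential $q$ of area one. Lengths refer to the flat metric of $q_n$ unless stated otherwise.

Away from the zeros of $q$, this metric is at least a constant times $\sqrt{E_n}$ times a fixed smooth metric. Hence paths of bounded length have diameters in the smooth metric that tend to zero uniformly. In particular, the circumferences of the cylinders of $q_n$ tend to infinity.

\medskip
{\em Step 1: guides.} Cut each cylinder into {\em rings} of height one. The middle circles of the rings represent $\Gamma^n$ and have total length $E_n$. Color the components of their complement, using that $\Gamma^n$ is even. The points at distance at least $1/4$ from all middle circles form two disjoint compact sets, the {\em black zone} and the {\em white zone}.

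In each ring consider the two horizontal circles at distance $t$ from its boundary. We call them {\em guides}; one is in the black zone and one is in the white zone. With $r=1/(100|S|)$, we can choose $t\in[\frac1{16},\frac18]$ so that all guides are at distance at least $r$ from $S$. Indeed, each point of $S$ excludes an interval of length $2r$.

There is $r'\in(0,r)$, independent of $n$, such that for large $n$ every disk of radius $r'$ centered on a guide lies in a lattice chart. To see this, note that the concentric disk of radius $r$ is small in $X$. So it lies either in a lattice chart or in a punctured coordinate neighborhood of a point of $S$. In the second case, the coordinate $w$ is a univalent function of the flat coordinate $z$ on $\{|z|<r\}$ and omits zero. Koebe's theorems give $|w(z)/w(0)-1|\le16|z|/r$ for $|z|\le r/2$. Thus $w^a$ is injective on a disk of fixed radius, as required.

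\medskip
{\em Step 2: blocks.} Fix $\eps>0$, $k$, and $L\ge k$. Choose finitely many disjoint closed $q$-rectangles, with horizontal and vertical sides and total $q$-area greater than $1-\eps$. We choose each of them inside a lattice chart and away from the zeros of $q$. For large $n$ they can be perturbed to disjoint rectangles for $q_n/E_n$ with the same dimensions, because the flat coordinates converge.

In the metric of $q_n$ these rectangles have sides of order $\sqrt{E_n}$, and the middle circles appear in them as horizontal lines with unit spacing. Pack them with copies of the rectangle $B$ from \eqref{E:comb}, which we call {\em blocks}. We put the horizontal sides of the blocks on middle circles and leave horizontal gaps of length one. For large $n$ the number $M_n$ of blocks satisfies
\begin{equation}\label{E:count}
\frac{(1-\eps)E_n}{k(L+3)}\le M_n\le\frac{E_n}{kL}.
\end{equation}
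In the coordinates $(x,y)$ of a block, the guides are the lines $y=j\pm t$, $1\le j\le k$. The strip $F_j$ lies in one zone, and the zones alternate with $j$.

\medskip
{\em Step 3: the event.} In each block we require $\mathcal B_{k,L}$, with the colors given by the zones. We add two kinds of auxiliary crossings, each in the color of its zone.

First, in each block and for each $j$, we require vertical crossings of
\[
[-1,-\tfrac12]\times[j-\tfrac14,j+\tfrac14]\quad\text{and}\quad[L+\tfrac12,L+1]\times[j-\tfrac14,j+\tfrac14].
\]

Second, remove from the guides the parts with $-\frac14<x<L+\frac14$ in each block. What remains consists of arcs and circles of length at least one. By \eqref{E:count} their total length is at most
\[
2E_n-2kLM_n\le2(\eps+3/L)E_n.
\]
Thicken each of them to a {\em tube} of width $r'/4$. Cover each tube by a chain of overlapping boxes of length $3r'/4$, and require lengthwise crossings of the boxes and crosswise crossings of a square in each overlap. This produces a monochromatic path along the whole tube, closed if the tube is closed.

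There are at most $C(\eps+1/L)E_n$ auxiliary crossings. By Step 1 and Proposition \ref{P:known}(i), each has lower probability at least $c>0$. Here $c$ and $C$ do not depend on $n$, $k$, $L$, or $\eps$.

Condition on the tiles that meet the copies of $R$. For small $\delta$ the auxiliary crossings do not depend on these tiles, and no tile meets both zones. All the required events are increasing in the remaining tiles, if in each zone we regard the color of that zone as the larger one. So Harris' inequality applies to the conditional law. Also, the sets $R\cup\bigcup_jF_j$ of different blocks are disjoint, so the block events are independent for small $\delta$. If $\mathcal D_n$ is the intersection of all the required events, we conclude that
\begin{equation}\label{E:cost}
\lP(\mathcal D_n)\ge b_k(L)^{E_n/(kL)}\exp\left(-C'(\eps+1/L)E_n\right),
\end{equation}
with $C'$ independent of $n$, $k$, $L$, and $\eps$.

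\medskip
{\em Step 4: $\mathcal D_n\subset\mathcal I(\Gamma^n)$.} In a block, let $\sigma_j$ be the crossing of $R\cup F_j$. Crossings of opposite colors are disjoint, and $\sigma_j$ separates $\sigma_{j-1}$ from $\sigma_{j+1}$. So all the $\sigma_j$ are disjoint. The sets
\[
(\sigma_j\cap R)\cup\left(\{0,L\}\times[j-\tfrac14,j+\tfrac14]\right),\qquad1\le j\le k,
\]
are therefore disjoint continua which meet $\partial R$ only in the indicated segments. There is a homeomorphism of $R$, equal to the identity on $\partial R$, which moves the $j$th of them into $\{|y-j|<\frac12\}$. We apply these homeomorphisms to the coloring. They are isotopic to the identity in $X\backslash P$ and do not affect the auxiliary crossings.

The path $\sigma_j$ and its two vertical crossings now form a connected monochromatic set inside a closed rectangle $D_j$, where
\[
F_j\subset D_j\subset[-1,L+1]\times(j-\tfrac12,j+\tfrac12).
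\]
Let $Y$ be the union of all these rectangles and all the tubes. It contains the guides. It consists of disjoint annuli, and of disks joined by disjoint bands, with four band ends at each disk.

The path along a band meets the vertical crossing at each of its two ends. Keep a subarc of it which joins the connected sets at the two ends and is otherwise disjoint from them. In each disk, keep a subtree of the connected set which joins the four arcs arriving there. In each annulus, keep a simple loop going around it. We obtain an embedded graph in $Y$ whose inclusion is a homotopy equivalence and whose components have the prescribed colors. A thin regular neighborhood of this graph has the same colors and is isotopic to $Y$. So, after one more isotopy of $X\backslash P$, every guide is a path of the color of its zone.

The two guides of a ring now bound an annulus without marked points, with one black and one white boundary curve. A path across it changes color an odd number of times, so some interface goes around this annulus. Among those that do, the one nearest to the black guide has black on that side. Taking this interface in each ring gives a model $\Lambda$ of $\Gamma^n$ for which $I(\Lambda)$ occurs.

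\medskip
By Step 4 and \eqref{E:cost}, the limit inferior in the statement is at least
\[
\frac{\log b_k(L)}{kL}-C'(\eps+1/L).
\]
Let $L\to\infty$ and $\eps\to0$. Parts (i) and (ii) of Proposition \ref{P:known} give the lower bound $-\frac\pi6(k+1)/(k-\frac12)$. Finally, let $k\to\infty$.
\end{proof}

\section{Asymptotic behavior of the lamination probabilities}\label{S:asymp}

The estimate of Section \ref{S:annulus} involves a single annulus. It matches Proposition \ref{P:lower} because, by Lemma \ref{L:finite}, a single annulus detects almost all of the extremal length.

\begin{theorem}\label{T:main}
For every $\eps>0$ there is $E_0$ such that
\begin{equation}\label{E:upper}
\uP\{\Ext(\Gamma_\delta)\ge E\}\le\exp\left(-\left(\frac\pi6-\eps\right)E\right)
\end{equation}
for all $E\ge E_0$, and
\begin{equation}\label{E:lower}
\lP\{\Gamma_\delta=\Gamma\}\ge\exp\left(-\left(\frac\pi6+\eps\right)\Ext(\Gamma)\right)
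\end{equation}
for all even $\Gamma$ with $\Ext(\Gamma)\ge E_0$. In particular, \eqref{E:main} holds for both $\uP$ and $\lP$.
\end{theorem}

\begin{proof}
The bound \eqref{E:lower} follows from Lemma \ref{L:exact} and Proposition \ref{P:lower}.

For \eqref{E:upper}, take the loops $\beta_j$ from Lemma \ref{L:finite}, and annuli $A_j\subset X\backslash P$ with cores $\beta_j$ and moduli $M_j=1/\Ext(\beta_j)$. Suppose a closed subannulus of $A_j$ in general position is crossed by exactly $n$ interface arcs. Then it contains a core curve meeting the interfaces in only $n$ points, so $n\ge i(\Gamma_\delta,\beta_j)$.

If $\Ext(\Gamma_\delta)\ge E$, it follows that $\mathcal C_{n_j}(A_j)$ occurs for some $j$, where $n_j$ is the least positive integer with $M_jn_j^2\ge(1-\eps)E$. By Proposition \ref{P:annulus},
\[
\uP\{\Ext(\Gamma_\delta)\ge E\}\le C\exp\left(-(1-\eps)^2\frac\pi6E\right),
\]
with $C$ independent of $E$. Since $\eps$ is arbitrary, this proves \eqref{E:upper}.
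\end{proof}

\begin{remark}
The constant $1/6$ is the leading coefficient of the half-plane exponent as a polynomial in $k$. For $\text{SLE}_\kappa$ that coefficient is $1/\kappa$, so we expect the rate $\frac\pi\kappa\Ext$ for the corresponding loop measures. For $\kappa=8/3$ this would give $3\pi/8$, in contrast to the constant $5\pi/8$ for a single thin passage in \cite{bauer} and \cite{werner}. We have not proved this; our argument uses the independence of the tiles.
\end{remark}

\section{Homology and the conformal structure}\label{S:cor}

Suppose that $g\ge1$, and orient the interfaces with black on the left. For $h\in H_1(X;\mathbb Z)$, let $\mathcal H_h$ be the event that some set of interfaces has total homology class $h$. Let $\omega_h$ be the harmonic one-form Poincar\'e dual to $h$, and set
\[
\|h\|^2=\int_X\omega_h\wedge*\omega_h.
\]
This is the quadratic form on homology determined by the period matrix of $X$.

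\begin{corollary}\label{C:homology}
As $\|h\|\to\infty$,
\[
\log\uP(\mathcal H_h)\sim\log\lP(\mathcal H_h)\sim-\frac{2\pi}{3}\|h\|^2.
\]
\end{corollary}

\begin{proof}
All interfaces together bound the black region, and the inessential ones are null-homologous in $X$. So on $\mathcal H_h$ the essential interfaces split into two sets, of classes $h$ and $-h$. The metric $\rho=|\omega_h|$ has area $\|h\|^2$, and a cycle of class $\pm h$ has $\rho$-length at least $|\int_h*\omega_h|=\|h\|^2$. By \eqref{E:ext}, $\Ext(\Gamma_\delta)\ge4\|h\|^2$. Now \eqref{E:upper} gives the upper bound.

For the lower bound, write $\omega_h=df$ with $f:X\to\mathbb R/\mathbb Z$. Choose $t$ so that $t$ and $t+\frac12$ are regular values outside $f(P)$. The form $*\omega_h$ has nonzero integral over each component of these two level sets, so all components are essential. They bound $f^{-1}[t,t+\frac12]$, and so form an even lamination $\Gamma^h$.

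If $\Gamma_\delta=\Gamma^h$, the essential interfaces are oriented as the boundary of this region or of its complement, up to isotopy. The two level sets then have classes $h$ and $-h$ in some order, and $\mathcal H_h$ occurs. As before, $\Ext(\Gamma^h)\ge4\|h\|^2$. By \eqref{E:lower} it remains to show that
\begin{equation}\label{E:level}
\limsup_{\|h\|\to\infty}\Ext(\Gamma^h)/\|h\|^2\le4.
\end{equation}

We may pass to a sequence along which $\omega_h/\|h\|$ converges to a form $\omega$. The flat metric $|\omega|$ has area one. Let $\beta$ be an essential loop and $\eps>0$. By \eqref{E:ext}, $\beta$ is represented by a polygon in this metric of length at most $\sqrt{\Ext(\beta)}+\eps$. We can choose the polygon to avoid $P$ and the zeros of $\omega$, and so that $\omega$ does not vanish along any side.

Far enough along the sequence, $f$ is strictly monotone on each side $e$. The two level sets then meet $e$ in at most $1+2\int_e|\omega_h|$ points. Hence
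\[
\limsup i(\Gamma^h,\beta)/\|h\|\le2\sqrt{\Ext(\beta)}.
\]
Applying this to the loops of Lemma \ref{L:finite} proves \eqref{E:level}.
\end{proof}

Finally, we return to arbitrary genus and compare two conformal structures $X,X'$ on the same marked surface. Each carries tilings as in Section \ref{S:setup}. Write $p_X(\Gamma)$ for either $\uP\{\Gamma_\delta=\Gamma\}$ or $\lP\{\Gamma_\delta=\Gamma\}$ on $X$.

\begin{corollary}\label{C:teich}
The Teichm\"uller distance between $X$ and $X'$ is
\[
\frac12\log\sup_\gamma\lim_{n\to\infty}\frac{\log p_{X'}(2n\gamma)}{\log p_X(2n\gamma)},
\]
where $\gamma$ runs through the essential loops. In particular, if $p_X=p_{X'}$, then there is a conformal map from $X$ to $X'$ which is isotopic to the identity relative to $P$.
\end{corollary}

\begin{proof}
The lamination $2n\gamma$ is even and has extremal length $4n^2\Ext(\gamma)$. By Theorem \ref{T:main}, the limit in $n$ equals $\Ext_{X'}(\gamma)/\Ext_X(\gamma)$. Kerckhoff's formula, \cite{kerckhoff}, states that the Teichm\"uller distance is half the logarithm of the supremum of this ratio.
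\end{proof}

\end{document}
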